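# A threshold-free classification scheme for chimera states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a classification scheme for chimera states that contains no threshold and needs only one noisy scalar time series per oscillator. It rests on two rank measures, one for synchrony between neighbors and one for recurrence of the whole ensemble. For the first we prove an error bound that holds for any dynamics and any noise distribution, with a rate that is optimal up to a logarithmic factor. For large systems and almost every observable, we prove that the two measures recover the synchronized fraction and the type of collective motion at every noise level. The categories *stationary*, *breathing* and *turbulent* of Kemeth et al. thereby become independent of how a state is measured. Exact calculations exhibit three states that the earlier scheme misclassifies and the present one does not.

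> In a chimera state, some members of an ensemble of identical oscillators synchronize while the others do not [1,2]. To recognize such a state in data, one usually declares two oscillators synchronous when their signals differ by less than a chosen tolerance. The verdict then depends on this tolerance, on the recorded variable and on the noise of the detector. Here we use the noise itself as the reference. If two oscillators are synchronous, the question of which one gives the larger reading is decided by a fair coin in every frame, whatever the noise distribution. If they are not, the answer tends to persist from one frame to the next. Counting these repetitions is enough to measure the coherent part.

## I. Introduction

Chimera states were first described in rings of nonlocally coupled phase oscillators [1,2]. The name now also covers breathing states of two populations [4], spatially disordered states of coupled maps [5] and many other patterns [6].

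Kemeth, Haugland, Schmidt, Kevrekidis and Krischer [3] brought these into one scheme. Their measure $g_0(t)$ counts the local curvatures, or pairwise distances, that lie below a threshold $\delta$, set to one percent of the maximum. A state with $0<g_0<1$ is a chimera. It is stationary, breathing or turbulent when $g_0(t)$ is constant, periodic or irregular. A second measure $h_0$ counts correlation coefficients above $0.99$ and separates static from moving chimeras.

Other approaches exist. The strength of incoherence [7] also uses a threshold. Weak chimeras [8] are defined rigorously, but through infinite-time average frequencies. Two recent methods [9,10] avoid hand-set thresholds by clustering Fourier features of many runs, so that a run is labeled relative to the others. Ordinal patterns of snapshots have been used as well [11]. For none of the data-driven methods do we know of a proof that the output converges to a property of the underlying state when the observable and the noise are unknown.

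In this paper we construct a scheme with this guarantee and determine its accuracy. Several ingredients are borrowed. Our pair statistic is a variant of the runs test [12]. We average it in the way one estimates the proportion of true null hypotheses [13], and we treat several clusters in the spirit of Good's estimate of unseen species [14]. The lower bound uses moment matching [15], and "almost every observable" is meant as in Ref. [16]. Descriptions of chimeras by probability measures, and of stationary and breathing chimeras as relative equilibria and relative periodic orbits, are established [17,18].

Section II introduces the measures and their guarantees, section III evaluates them for solvable examples, and section IV assembles the classification. The two longer proofs are in the appendices. All results are analytical.

## II. Rank measures for spatial and temporal coherence

### A. A measure for coherence in space

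Consider $N$ units with states $u_i(t)$ in a compact set $K\subset\mathbb R^d$. A phase is represented by $e^{i\theta}$. Each frame provides one real reading $y_i(t)$ per unit, and we assume the following.

**(D)** Given the trajectories, all readings are independent, and the distribution of a reading depends only on the momentary state of the unit.

This distribution is unknown. The main example is

$$y=\phi\big(f(u)+\xi\big),\tag{1}$$

with a continuous observable $f$, a strictly increasing response $\phi$, and noise $\xi$ with any bounded density. Simulated data are brought into this form by adding random numbers.

A single snapshot of such data cannot reveal coherence in general. Suppose the states are drawn independently from some distribution, with or without a cluster. The snapshot then has the same statistics as that of a fully synchronized state whose noise is distributed like $f(u)+\xi$. We therefore compare frames.

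For independent readings $y,y'$ of two states $u,v$, define the *contrast*

$$m(u,v)=\Pr(y>y')-\Pr(y<y').$$

By symmetry, $m(u,u)=0$. For the detector (1), with $\Delta=f(u)-f(v)$,

$$m(u,v)=\operatorname{sgn}(\Delta)\,\Pr(|\xi-\xi'|<|\Delta|).\tag{2}$$

This is Lipschitz in $\Delta$. It vanishes only for $\Delta=0$, since arbitrarily short intervals carry some of the noise.

Call two consecutive frames $(t,t')$ a *double exposure*. For a pair of units let $s(t)=\operatorname{sgn}(y_i(t)-y_j(t))$, with ties broken by a fair coin. From an odd number $n$ of disjoint double exposures we form the *vote*

$$V=\operatorname{sgn}\sum_{e=1}^{n}s(t_e)\,s(t_e').\tag{3}$$

The summands are independent signs. The mean $\kappa_e$ of the $e$-th one is the product of the contrasts at $t_e$ and $t_e'$. We call $\kappa=n^{-1}\sum_e\kappa_e$ the *persistence* of the pair. If the states change little within a double exposure, $\kappa$ is close to the mean squared contrast.

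**Lemma 1.** *(a) If $|m|\le a$ in all $2n$ frames, then $|\mathbb EV|\le\sqrt{2n}\,a^2$. (b) If $\kappa>0$, then $0\le1-\mathbb EV\le2e^{-n\kappa^2/2}$.*

*Proof.* (a) The relative entropy of the $e$-th summand with respect to a fair coin is at most their $\chi^2$ divergence, $\kappa_e^2\le a^4$. By Pinsker's inequality [19], the joint law is within total variation distance $\sqrt{na^4/2}$ of $n$ fair coins. For fair coins $V$ has mean zero, and the two means differ by at most twice this distance.

(b) By Hoeffding's inequality [19], the sum in (3) is negative with probability at most $e^{-n\kappa^2/2}$. ∎

Now form $M$ disjoint groups of neighboring units, each consisting of a center and $k$ partners. Take a time window $W$ with $2kn$ equally spaced frames. Partner $l$ is compared with the center in the double exposures $l,l+k,l+2k,\dots$, which gives a vote $V_l$. Our first measure is

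$$\hat G_k(W)=1-\frac1M\sum_{\text{groups}}\ \prod_{l=1}^kV_l .\tag{4}$$

In the simplest case, $\hat G_1$ is twice the fraction of pairs with a negative vote. The measure depends only on the order of the readings, and $n$, $k$ and $M$ are sample sizes.

**Theorem 1.** *Assume (D), fix any trajectories and groups, and let $a\ge0$, $\kappa_0>0$. Call a center–partner pair close if $|m|\le a$ in all its frames, and apart if it is not close and $\kappa\ge\kappa_0$. Let $\gamma$ be the fraction of groups containing a close pair, and $\gamma'$ the fraction containing a pair of neither kind. Then, with probability at least $1-\alpha$,*

$$|\hat G_k-\gamma|\le\sqrt{2n}\,a^2+2k\,e^{-n\kappa_0^2/2}+2\gamma'+\sqrt{\frac{2\ln(2/\alpha)}{M}}.\tag{5}$$

*Proof.* Different votes use different readings and are therefore independent. If a group contains a close pair, the mean of its product has modulus at most $\sqrt{2n}\,a^2$. If all its pairs are apart, this mean differs from $1$ by at most $\sum_l(1-\mathbb EV_l)\le2ke^{-n\kappa_0^2/2}$. In each remaining group it differs from $1$ by at most $2$. Thus the first three terms bound $|\mathbb E\hat G_k-\gamma|$. The last term is Hoeffding's inequality for the $M$ independent products. ∎

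The numbers $a$ and $\kappa_0$ enter only the analysis, and (5) holds for every choice of them. In a smooth domain, where $f$ changes by $O(1/N)$ between partners, the first term is $O(\sqrt n/N^2)$. A gradient is therefore not mistaken for incoherence as long as $n\ll N^4$.

As an illustration, take $k=1$, $10^4$ units and $402$ frames. Let every pair be either synchronous or have $\kappa\ge1/4$. For Gaussian noise, a difference of one standard deviation that keeps its sign within each double exposure is enough. Then (5) gives an error below $0.05$ with probability $0.95$.

Could another method be much more accurate? To answer this, let $k=1$ and let the $M$ pairs of trajectories be independent and identically distributed. Suppose that a pair is exactly synchronous with probability $G$, that all other pairs have $\kappa>0$, and that

$$\Pr(0<\kappa\le s)\le Cs^\beta\qquad\text{for all }s>0,\tag{6}$$

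with constants $C,\beta>0$. This condition limits the share of nearly synchronous pairs, which no method can resolve.

**Theorem 2.** *For every such ensemble and every detector obeying (D),*

$$\mathbb E|\hat G_1-G|\le M^{-1/2}+2C\,\Gamma(1+\beta/2)\,(2/n)^{\beta/2}.\tag{7}$$

*Conversely, there is $c_0(C,\beta)>0$ such that every estimator $\tilde G$ based on the same readings satisfies, for some such ensemble,*

$$\mathbb E|\tilde G-G|\ge c_0\Big[M^{-1/2}+n^{-\beta/2}(\ln2M)^{-2\beta-1}\Big].\tag{8}$$

*This remains true if $\tilde G$ may use $C$, $\beta$ and the knowledge that $y=u+\xi$ with standard Gaussian $\xi$.*

The proof is in appendix A. Thus, unless more is known about the dynamics, calibrating the detector and tuning a threshold can improve the worst-case error by at most a logarithmic factor.

### B. A measure for recurrence in time

The size of the coherent part does not describe how the ensemble moves. For that purpose let $\hat F_t(y)$ be the fraction of readings at time $t$ that do not exceed $y$. Our second measure is the Kolmogorov–Smirnov distance between two snapshots,

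$$\hat R(t,s)=\sup_y|\hat F_t(y)-\hat F_s(y)|.\tag{9}$$

It also depends only on ranks. It plays the role of a recurrence plot [20] for the distribution of the ensemble.

### C. The limit of large systems

To say what the measures converge to, we need a description of the state that does not refer to a detector. Let transients have decayed, so that $t\in\mathbb R$. Assume that the trajectories are Lipschitz in time, uniformly in $N$. Such paths form a compact space under locally uniform convergence.

Divide the system into *cells* of equal size $B$, with $B\to\infty$ as $N\to\infty$. The cells specify which units count as neighbors. For global coupling there is a single cell, and on a ring the cells are arcs of vanishing length. The groups in (4) are obtained by partitioning each cell at random, discarding at most $k$ leftover units.

Each cell has an empirical distribution $\nu$ of paths. We assume that the law of $\nu$ for a randomly chosen cell converges weakly to a limit $\Pi$. By compactness this always holds along a subsequence, so no particular model is presupposed.

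Draw $\nu$ from $\Pi$, and then a path $u$ from $\nu$. For a compact interval $W$ of positive length, set

$$p_W=\nu\{v:\ v=u\text{ on }W\},\qquad G_k(W)=1-\mathbb E(1-p_W)^k .\tag{10}$$

The random variable $p_W$ is the share of its neighborhood with which a typical unit is synchronous during $W$. We denote the distribution of $u(t)$ by $\mu_t$.

Recall that a set is *relatively dense* if it meets every interval of some fixed length. A continuous curve is *almost periodic* if, for each $\varepsilon>0$, the time shifts that change it uniformly by less than $\varepsilon$ are relatively dense [21]. Constant curves count as periodic.

**Theorem 3.** *Let $f_0$ be continuous. For Lebesgue-almost every $c\in\mathbb R^d$, the following holds for the observable $f(u)=f_0(u)+c\cdot u$ and for every response and noise admitted in (1).*

*(a) For all $k$ and $W$, $\hat G_k(W)$ converges in probability as $N\to\infty$, and its limit tends to $G_k(W)$ as $n\to\infty$.*

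*(b) $\hat R(t,s)$ converges in probability to a limit $R(t,s)$. The function $r(\tau)=\sup_tR(t,t+\tau)$ has a positive zero if and only if $\mu_t$ is periodic. The sets $\{\tau:r(\tau)<\varepsilon\}$ are relatively dense for all $\varepsilon>0$ if and only if $\mu_t$ is almost periodic.*

The proof is in appendix B. Note that one scalar observable suffices, however large the dimension of the units or of the attractor, and that the noise need not be small. For maps, both frames of a double exposure read the same iterate, and the proof carries over with sums over time in place of integrals.

## III. Solvable examples and their characterization

Many standard models have the form

$$\dot u_i=F(u_i)+\frac1N\sum_jA_{ij}\,Q(u_i,u_j).\tag{11}$$

Assume that $F$ and $Q$ are Lipschitz on $K$ and that $N^{-1}\sum_j|A_{ij}|$ is uniformly bounded. Assume also that $N^{-1}\sum_j|A_{ij}-A_{i'j}|\le\varepsilon_N\to0$ whenever $i$ and $i'$ share a cell. This covers global coupling, coupled populations, and rings with continuous or step kernels.

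**Proposition 1.** *In every limit $\Pi$ of (11), $p_W$ is almost surely independent of $W$.*

*Proof.* For two units in one cell, $D=u_i-u_{i'}$ obeys $|\dot D|\le L|D|+\varepsilon_N\max|Q|$, with $L$ independent of $N$. Gronwall's inequality, in both directions of time, gives

$$|D(t)|\le e^{L|t-s|}\big(|D(s)|+\varepsilon_N|t-s|\max|Q|\big).$$

For fixed $s,t$, the positive part of $|u(t)-v(t)|-e^{L|t-s|}|u(s)-v(s)|$ is a continuous function of two paths. Its average over pairs in a cell tends to zero, so it vanishes almost surely in the limit. This holds for all rational $s,t$ at once, and then for all $s,t$ by continuity. Paths that meet once therefore coincide at all times. ∎

For phase oscillators on the Ott–Antonsen manifold, this is the known invariance of the coherent region [17]. It shows that in large networks (11) the coherent part cannot change its size on finite time scales. Breathing must be detected otherwise, which is the task of $r(\tau)$.

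Below we take the known continuum solutions as the limit $\Pi$.

### A. The ring of phase oscillators

In the chimera of Ref. [1], the oscillators in a set of relative length $\ell$ are locked to a mean field that rotates with frequency $\Omega$. At all other positions the phases drift and have a density that is stationary in the rotating frame.

Hence $p_W=1$ on the locked set and $p_W=0$ elsewhere, so $G_k(W)=\ell$ for all $k$ and $W$. The distribution $\mu_t$ rotates rigidly, so $r$ has a positive zero.

### B. Two groups of phase oscillators

In the model of Ref. [4], one half of the units has a common phase $\varphi(t)$. The other half has a smooth positive density, a Poisson kernel with order parameter $\rho e^{i(\varphi-\psi)}$, where $0<\rho<1$. With the two groups as cells, $G_k(W)=1/2$.

For the stable chimera, $(\rho,\psi)$ is constant and $\varphi=\Omega t$, so $\mu_t$ is periodic. For the breathing chimera, $(\rho,\psi)$ has a minimal period $T$ and $\varphi(t+T)=\varphi(t)+\Phi$. Then $\mu_t$ is almost periodic. It is periodic only if $\Phi/2\pi$ is rational, because $\mu_t$ determines $\varphi$, $\rho$ and $\psi$. A change of the natural frequency shifts $\Phi$ linearly, so this happens for only countably many frequencies.

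For comparison, the measure of Ref. [3] for noise-free data tends to

$$g_0^2=\tfrac14+\tfrac12I_1+\tfrac14I_2 .\tag{12}$$

Here $I_1$ is the probability that the observable of a drifting unit lies within $\delta$ of that of the cluster, and $I_2$ is the same probability for two drifting units. For the observable $e^{i\theta}$, both are $O(\delta)$. The oscillation of $g_0$ in the breathing state thus disappears with the threshold.

For another natural observable, the earlier verdict is wrong.

**Proposition 2.** *Observe the stable chimera with $\Omega\ne0$ through $\cos(\theta-\theta_0)$. For every $\theta_0$ and every $0<\delta<1$, $g_0(t)$ is periodic and not constant.*

*Proof.* A shift of time reduces the claim to $\theta_0=0$. The drifting phases have density $P(\theta-\varphi)$, with $P$ smooth and positive, so $g_0$ is a function of $\varphi=\Omega t$. The term $I_2$ is the integral of $P(\theta-\varphi)P(\theta'-\varphi)$ over a fixed set, and is smooth in $\varphi$. Moreover,

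$$I_1=\int_{\cos\theta\ge\cos\varphi-\delta}P(\theta-\varphi)\,d\theta-\int_{\cos\theta>\cos\varphi+\delta}P(\theta-\varphi)\,d\theta .$$

Near $\varphi_*=\arccos(1-\delta)$ the first integral is smooth, since $|1-2\delta|<1$. The second vanishes just below $\varphi_*$ and grows like $\sqrt{\varphi-\varphi_*}$ above it. Thus $g_0^2$ is not differentiable at $\varphi_*$ and cannot be constant. ∎

The one-percent rule gives $\delta=0.02$, so the scheme of Ref. [3] calls this stable chimera breathing. Our measures return $G_k=1/2$ and $r(2\pi/|\Omega|)=0$ for every $\theta_0$. Indeed, the drifting phases have a density, so these observables satisfy the separation property used in appendix B.

### C. Cluster states and noisy synchrony

Consider two equal clusters at constant distance under global coupling. Half of all pairwise distances vanish, so $g_0=1/\sqrt2$, which indicates a stationary chimera. In contrast, $p_W=1/2$ for every unit, and $G_k=1-2^{-k}\to1$ shows that no incoherent part exists.

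Next, consider full synchrony with noise uniform on $[-\sigma,\sigma]$. The largest distance tends to $2\sigma$, so $g_0^2\to1-0.99^2$ and $g_0\approx0.14$. This again indicates a stationary chimera, however small $\sigma$ is. Our measure has mean exactly $1$ and standard deviation $M^{-1/2}$.

Finally, consider a pattern like the coupled-map chimera of Ref. [5]. Suppose the units follow one branch in the coherent domains, and two branches in proportions $q(x)$ and $1-q(x)$ in the interfaces. Then $p_W=1$ in the former and $p_W\in\{q,1-q\}$ in the latter.

## IV. Classification scheme

Let $p_t$ be the monotone limit of $p_W$ as $W=[t-w,t+w]$ shrinks to $t$. The corresponding limits $G_k(t)$ of $G_k(W)$ give all moments of $p_t\in[0,1]$, and hence its distribution. We use three quantities:

$$G(t)=\Pr(p_t>0)=\lim_{k\to\infty}G_k(t),\qquad G^*(t)=\Pr(p_t=1),\qquad H=\lim_{W\uparrow\mathbb R}G_1(W).$$

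Here $G$ is the fraction of units that belong to a synchronous cluster, and $G^*$ is the fraction whose entire neighborhood is synchronous. The number $H$ is the probability that two neighbors are synchronous at all times.

A state is *incoherent* if $G=0$, *coherent* if $G^*=1$, and a *cluster state* if $G=1$ and $G^*=0$. Two possibilities remain, and these are the *chimeras*. Either $0<G<1$, or $G=1$ and $0<G^*<1$, as in the coupled-map pattern. Following Ref. [3], we require this at all times and call a chimera *transient* if it ends.

Chimeras fall into three groups:

1. **Stationary:** $G(t)$ is constant and $r$ has a positive zero.
2. **Breathing:** the state is not stationary, but for every $\varepsilon>0$ both the set $\{r<\varepsilon\}$ and the set of shifts that change $G(t)$ uniformly by less than $\varepsilon$ are relatively dense.
3. **Turbulent:** all other cases.

Each group divides further into

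(a) *static* chimeras, with $H>0$, and

(b) *moving* chimeras, with $H=0$.

**Theorem 4.** *In the setting of Theorem 3, the class obtained from the limits of $\hat G_k$ and $\hat R$ depends only on $\Pi$. It is the same for almost every observable, every response and every noise in (1), and it is unchanged by homeomorphic changes of the state variable.*

*Proof.* Theorem 3(a) recovers all $G_k(W)$, and hence $G$, $G^*$ and $H$. By Theorem 3(b), the conditions on $r$ say that $\mu_t$ is periodic or almost periodic. A homeomorphism of $K$ preserves equality of paths, and therefore $p_W$. It also induces a uniformly continuous bijection, with uniformly continuous inverse, on the probability measures on $K$. It therefore preserves periodicity and almost periodicity. ∎

The examples of section III are assigned as follows.

| State | Scheme of Ref. [3] | Present scheme |
|---|---|---|
| Ring chimera | stationary chimera | stationary, static, $G=\ell$ |
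| Breathing two-group chimera, $\Phi/2\pi$ irrational | breathing chimera | breathing, static, $G=1/2$ |
| Stable two-group chimera, seen through $\cos\theta$ | breathing chimera | stationary, static, $G=1/2$ |
| Two equal clusters | stationary chimera | cluster state |
| Full synchrony with uniform noise | stationary chimera | coherent |

The scheme has limits. Assumption (D) excludes uncorrected differences between detector channels and noise that is correlated between frames. Dynamical noise or heterogeneity can destroy exact synchrony; Theorem 1 still applies, and pairs with contrast well below $n^{-1/4}$ then count as coherent. A breathing motion that is exactly commensurate with the carrier oscillation is classed as stationary. The classes themselves are properties of a limit, so a finite record yields estimates of the measures and cannot certify an exact equality. We have not tested the scheme on simulated or experimental data.

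In conclusion, two rank measures suffice to classify chimera states without a threshold. The coherent fraction is obtained at a nearly optimal rate under unknown noise, and in large systems the resulting class is provably a property of the state alone.

## Appendix A: Proof of Theorem 2

*Upper bound.* The votes are independent and identically distributed, so $\hat G_1$ has variance at most $1/M$. Synchronous pairs have $\mathbb EV=0$. By Lemma 1(b) and (6),

$$0\le\mathbb E\hat G_1-G\le2\,\mathbb E\big[e^{-n\kappa^2/2};\,\kappa>0\big]\le2\int_0^\infty ns\,e^{-ns^2/2}\,Cs^\beta\,ds .$$

The last expression equals the second term of (7).

*Lower bound.* We use Le Cam's two-point bound [19]. If two ensembles differ in $G$ by $\eta$, and their data laws are within total variation distance $1/2$, then every estimator has mean error at least $\eta/4$ on one of them.

For $0\le\lambda\le1$, define a pair of type $\lambda$ as follows. In both frames of double exposure $e$ its two states are $\zeta_e\lambda/2$ and $-\zeta_e\lambda/2$, where the $\zeta_e$ are independent fair signs. Type $0$ is synchronous. By (2) and the concavity of the error function on $[0,\infty)$, the persistence is $\operatorname{erf}(\lambda/2)^2\ge\lambda^2/4$. Put $C_1=\min(1,C)$.

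*The term in $M$.* Mix types $0$ and $1$, giving type $1$ the probability $q$ or $q(1+M^{-1/2})$, where $q=C_14^{-\beta-1}$. Both ensembles satisfy (6). Even if the types are revealed, the relative entropy of the two samples is at most $q/(1-q)\le1/3$. By Pinsker's inequality their distance is below $1/2$, so the error is at least $qM^{-1/2}/4$.

*The term in $n$.* Let $J=\lceil\log_2 2M\rceil$. For $j=0,\dots,J$ set

$$\lambda_j=n^{-1/4}\sin\frac{j\pi}{2J},\qquad w_j=\frac{(-1)^j}{J},$$

with $w_0$ and $w_J$ halved, so that $\sum_j|w_j|=1$. The power $\lambda_j^{2l}$ is a linear combination of the $\cos(l'j\pi/J)$ with $0\le l'\le l$. Discrete orthogonality of the cosines therefore gives

$$\sum_jw_j\lambda_j^{2l}=0\qquad(0\le l<J).\tag{A1}$$

Let $s_1=(4J^2\sqrt n)^{-1}$ and $\epsilon=C_1s_1^\beta$. In ensemble $\pm$, give type $\lambda_j$ the probability $\epsilon\max(\pm w_j,0)$, and add the remaining probability $1-\epsilon/2$ to type $0$. Since $\sin(\pi/2J)\ge1/J$, every nonsynchronous pair has $\kappa\ge s_1$, so (6) holds. The two values of $G$ differ by $\epsilon w_0=\epsilon/2J$.

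Let $X_e$ be half the sum of the two differences of readings in double exposure $e$. For type $0$, the $X_e$ are independent standard Gaussians. The likelihood ratio of type $\lambda$ to type $0$ is $L_\lambda=\prod_ee^{-\lambda^2/2}\cosh(\lambda X_e)$. With $\mathbb E_0$ the expectation for type $0$,

$$\mathbb E_0L_\lambda L_{\lambda'}=\cosh^n(\lambda\lambda')=\sum_{l\ge0}b_l(\lambda\lambda')^{2l}.$$

Comparing the coefficients of $\cosh x$ and $e^{x^2/2}$ shows that $0\le b_l\le(n/2)^l/l!$. Using (A1) and $\lambda_j^4\le1/n$, we obtain

$$\mathbb E_0\Big(\sum_jw_jL_{\lambda_j}\Big)^2=\sum_{l\ge J}b_l\Big(\sum_jw_j\lambda_j^{2l}\Big)^2\le\sum_{l\ge J}\frac{2^{-l}}{l!}\le4^{1-J}.$$

For one pair, the distance between the two ensembles is $\frac\epsilon2\,\mathbb E_0\big|\sum_jw_jL_{\lambda_j}\big|\le2^{-J}$. For $M$ pairs it is at most $M2^{-J}\le1/2$. The error is therefore at least

$$\frac{\epsilon}{8J}=\frac{C_14^{-\beta}}{8}\,n^{-\beta/2}J^{-2\beta-1}.$$

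The larger of the two lower bounds is at least half their sum, which gives (8). ∎

## Appendix B: Proof of Theorem 3

Both measures depend only on ranks, so we may take $\phi$ to be the identity.

*Part (a).* Draw $\nu$ from $\Pi$ and two independent paths $u,v$ from $\nu$. If $u(t)\ne v(t)$, the vectors $c$ with $f(u(t))=f(v(t))$ form a hyperplane. Fubini's theorem then gives the following *separation property* for almost every $c$: almost surely, at every rational $t$, $u(t)\ne v(t)$ implies $f(u(t))\ne f(v(t))$.

Fix such a $c$. By (2) and continuity, almost every pair that does not coincide on $W$ has

$$\kappa_W=\frac1{|W|}\int_Wm\big(u(t),v(t)\big)^2dt>0 .$$

Fix $n$. The mean $\chi_{n,l}(u,v)$ of the vote $V_l$ is a polynomial in finitely many contrasts, and hence continuous in the paths. Given its paths $u_0,\dots,u_k$, a group has mean product $\prod_l\chi_{n,l}(u_0,u_l)$.

The members of one or two groups are drawn from their cells without replacement. This differs from independent sampling by $O(k^2/B)$ in total variation. Consequently $\hat G_k$ has variance $O(1/M+k^2/B)$, which tends to zero. Since the integral of a continuous function against $\nu^{\otimes(k+1)}$ is continuous in $\nu$, it follows that

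$$1-\hat G_k(W)\to\mathbb E\prod_{l=1}^k\chi_{n,l}(u_0,u_l)$$

in probability. On the right, the paths are drawn independently from $\nu$, and $\nu$ from $\Pi$.

Now let $n\to\infty$. If $u_l=u_0$ on $W$, then $\chi_{n,l}=0$ by Lemma 1(a). Otherwise the persistence converges, as a Riemann sum, to $\kappa_W>0$, and $\chi_{n,l}\to1$ by Lemma 1(b). By dominated convergence, the limit is the probability that no partner coincides with the center on $W$. This equals $\mathbb E(1-p_W)^k$.

*Part (b), removal of the noise.* For a probability measure $\pi$ on the compact set $f(K)$, let $F^\pi$ be the distribution function of its convolution with the noise. The map $\pi\mapsto F^\pi$ is continuous from the weak topology to the supremum norm, because the distribution function of $\xi$ is Lipschitz.

This map is also injective. The characteristic function of $\xi$ does not vanish near the origin, so $F^\pi$ determines the characteristic function of $\pi$ there. The latter is entire, and is thus determined everywhere. By compactness, the map and its inverse are uniformly continuous.

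Let $\pi_t$ be the image of $\mu_t$ under $f$. By the continuity just shown, $\mathbb E\hat F_t\to F^{\pi_t}$ uniformly. Hoeffding's inequality at the $N-1$ quantiles of $\mathbb E\hat F_t$ of orders $j/N$, together with monotonicity, gives

$$\Pr\big(\|\hat F_t-\mathbb E\hat F_t\|_\infty>\varepsilon+1/N\big)\le2Ne^{-2N\varepsilon^2}.$$

Hence $R(t,s)=\|F^{\pi_t}-F^{\pi_s}\|_\infty$. It follows that $r(\tau)=0$ exactly when $\pi_t$ has period $\tau$. Likewise, all sets $\{r<\varepsilon\}$ are relatively dense exactly when $\pi_t$ is almost periodic. These criteria no longer involve the noise.

*Part (b), removal of the observable.* If $\mu_t$ is periodic or almost periodic, then so is $\pi_t$, for every $c$.

For the converse we use three standard facts [21]. Almost periodic functions form a linear space. Finitely many of them have relatively dense common $\varepsilon$-periods. Each has only countably many frequencies. Since moments generate the weak topology on a compact set, a curve of measures is almost periodic, or has period $\tau$, exactly when all its moments do.

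Let $S$ be the space of almost periodic functions, or that of functions with a fixed period $\tau$. Suppose some moment of $\mu_t$ of degree $j$ lies outside $S$. The $j$-th moment of $\pi_t$,

$$\int\big(f_0(u)+c\cdot u\big)^j\,\mu_t(du),$$

is a polynomial in $c$ whose coefficients are functions of $t$. One of the coefficients is a positive multiple of the moment outside $S$. The polynomial is therefore nonzero modulo $S$, and its value lies outside $S$ for almost every $c$. In particular, if $\mu_t$ is not almost periodic, then for almost every $c$ neither is $\pi_t$.

It remains to treat $\mu_t$ that is almost periodic but not periodic. Let $\Lambda$ be the countable set of nonzero frequencies of the functions $\int f_0^{\,j}\,h\,d\mu_t$, where $j\ge0$ and $h$ is a monomial in $u$. It contains the nonzero frequencies of every moment of $\pi_t$, for every $c$.

If $\pi_t$ is nonconstant and has period $\tau$, then $\omega\tau\in2\pi\mathbb Z$ for some $\omega\in\Lambda$. If it is constant, it has period $1$. Thus only countably many periods need to be excluded. The polynomial argument excludes each of them outside a null set of $c$, and the union of these sets is null. ∎
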